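\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title{\textbf{The Sign of the Omega Asymmetry\\ from Strings and Remnants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations with NEXUS~3 give more $\Omega$ than $\Ob$ in proton-proton
scattering, whereas conventional string models give the opposite. We derive
the sign analytically, for any number of Pomerons. For strings we obtain an
exact formula at every mass. For remnants in the canonical ensemble we prove
an $\Omega$ excess under an explicit condition, which holds above about
2~fm$^3$ for the physical hadrons, and we show that very small remnants have an
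$\Ob$ excess. The two mechanisms also give opposite signs to an
$\Omega$--antiproton correlation, which does not require any net baryon number.
\end{abstract}

\section{Problems with the Explanation of the $\Ob/\Omega$ Ratio}

Why should a proton-proton collision produce more $\Omega$ than $\Ob$? Neither
particle shares a valence flavor with the proton, and no conservation law fixes
the sign of
\[
\Delta=\av{N_\Omega-N_{\Ob}} .
\]
Bleicher et al.\ \cite{bleicher} found $\Delta<0$ in three string generators
and traced this to the light quarks at the string ends. They found $\Delta>0$
in statistical models, and argued that such models can never give the other
sign. In NEXUS~3 \cite{liu,source} the valence quarks are kept in two remnants,
which decay according to phase space \cite{droplet}, while identical Pomerons
produce particles and antiparticles in equal numbers. Werner et al.\
\cite{source} obtained in this way $\Delta>0$ at 158~GeV, as in the data, and
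$\Ob/\Omega=0.99\pm0.08$ at $\sqrt s=200$~GeV.

The remnant-plus-Pomeron picture is still in use in EPOS4 \cite{epos}. More
recent work compares strings with statistical hadronization through
correlations of multi-strange baryons \cite{alice,bc,ping}, again by
simulation. Three points remain open:
\begin{enumerate}
\item For strings, the sign has been found with particular generators and
explained qualitatively. To our knowledge it has not been established for
arbitrary masses, parameters and baryon production mechanisms.
\item For phase space decay, the sign can be read off from the strange quark
chemical potential in the infinite volume limit, and it is known to change in a
very hot hadron gas \cite{letessier}. But remnants are small, and $\Omega$
yields approach this limit slowly \cite{lwa}. At finite volume we know only of
numerical results.
\item With increasing energy the ratio tends to one in both pictures, so it
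ceases to distinguish them.
\end{enumerate}
Theorems 1, 2 and 3 below address these points in turn. All yields refer to
primary hadrons in $4\pi$, and $\Omega$ stands for any $sss$ baryon. The quarks
$u$ and $d$ are called light, and symmetry under $u\leftrightarrow d$ is
assumed.

\section{Strings and Remnants}

\subsection*{Strings}

We first consider a string of mass $M$ between a light quark $q_0$ and a
diquark made of light quarks. A break-up is a chain of quark lines
$q_0,q_1,\dots,q_r$, with $r\ge0$, which divide the hadrons into blocks. Block
$i$, for $1\le i\le r$, has the flavor $q_{i-1}\bar q_i$. It is either a single
meson, or a baryon containing $q_{i-1}$, followed by any number of mesons and
an antibaryon containing $\bar q_i$. The final block consists of the leading
baryon, which contains $q_r$, and any number of mesons. This covers diquark
pair creation as well as the popcorn mechanism \cite{popcorn}.

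Take two lines $q_i$, $q_j$ which are both light or both strange. To
\emph{reflect} the piece between them, we reverse the order of its hadrons,
replace each by its antiparticle and, if $q_i\ne q_j$, exchange
$u\leftrightarrow d$ inside the piece. The result is again a chain with the
same $q_i$ and $q_j$, and reflecting twice gives back the original. Our only
dynamical assumption is
\begin{quote}
(R) A reflection does not change the probability of a chain.
\end{quote}
This holds if the weight of a chain is a product of flavor factors, one per
block, invariant under charge conjugation and $u\leftrightarrow d$, times a
kinematic factor that depends only on the hadron masses and not on their order.
Longitudinal and $n$-body phase space are examples. It also holds for the area
law \cite{area}, whose kinematic factor is
\[
\int\prod_l\frac{dp_l^+}{p_l^+}\;
\delta\Big(\sum_l p_l^+-M\Big)\,\delta\Big(\sum_l p_l^--M\Big)
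\exp\Big(-\kappa\sum_{l\le l'}p_l^-p_{l'}^+\Big),\qquad p_l^+p_l^-=m_l^2 .
\]
To see this, let $W^\pm$ be the total momentum of the piece, and accompany the
reversal by $p_l^\pm\to(W^\pm/W^\mp)\,p_l^\mp$ inside it. This mirrors the
rapidities about that of the piece, has unit Jacobian and preserves $W^\pm$.
Terms of the exponent which connect the piece to the outside depend only on
$W^\pm$, and the terms inside the piece are permuted.

Let $q_j$ be the last light line of a chain. We define two events:
\begin{quote}
$E_+$: the leading baryon is an $\Omega$;\\
$E_-$: $j<r$, and block $j+1$ contains an $\Ob$.
\end{quote}

\begin{theorem}
Under (R), at every string mass,
\begin{equation}\label{string}
\Delta=\Prob(E_+)-\Prob(E_-).
\end{equation}
In particular, $\Delta\le0$ whenever the leading baryon keeps at least one quark
of the original diquark.
\end{theorem}

\begin{proof}
Let $X_1$ be the value of $N_\Omega-N_{\Ob}$ in blocks $1,\dots,j$, and $X_2$
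its value in blocks $j+2,\dots,r$. Block $j+1$, if $j<r$, contains no $\Omega$,
because $q_j$ is light. The final block contains no antibaryon. Therefore
\[
N_\Omega-N_{\Ob}=X_1+X_2+\mathbf 1_{E_+}-\mathbf 1_{E_-}.
\]
Reflecting the piece between the light lines $q_0$ and $q_j$ preserves $j$ and
$r$, and sends $X_1$ to $-X_1$. By (R), $\av{X_1}=0$. If $j+1<r$, all lines from
$q_{j+1}$ to $q_r$ are strange. Reflecting this piece also preserves $j$ and
$r$, and sends $X_2$ to $-X_2$. So $\av{X_2}=0$.
\end{proof}

Cancelling closed loops against their reverses is a standard device for
reversible random walks \cite{doyle}. Here it applies with exact
energy-momentum conservation. Note that $\Prob(E_-)>0$ as soon as the chain
$\Xi\,\Ob\,\Lambda$ is possible, that is, above about 4.1~GeV.

\subsection*{Remnants}

What happens if the same valence quarks sit in a remnant? We use the canonical
ensemble \cite{canon,bh}, which is $n$-body phase space in a volume $V$,
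integrated over the total four-momentum with the weight $e^{-E/T}$. A hadron
species $h$ has the net quark numbers $f_h=(u_h,d_h,s_h)$, the spin degeneracy
$g_h$ and the weight
\begin{equation}\label{zh}
z_h=\frac{g_hV}{2\pi^2}\,m_h^2\,T\,K_2(m_h/T).
\end{equation}
The proofs use only that the $z_h$ are positive and equal within each isospin
multiplet and its antimultiplet, and that the hadrons are $q\bar q$, $qqq$ or
$\bar q\bar q\bar q$ states. The partition function for total flavor $f$ is
\begin{equation}\label{Z}
Z(f)=\sum_{\sum N_hf_h=f}\ \prod_h\frac{z_h^{N_h}}{N_h!}
=\int\frac{d^3\phi}{(2\pi)^3}\,\cos(f\cdot\phi)\,e^{\Phi},\qquad
\Phi=\sum_hz_h\cos(f_h\cdot\phi).
\end{equation}
Mesons without any conserved charge give a common factor and are omitted. We
need the following sums of the $z_h$:
\begin{center}
\begin{tabular}{cl}
$m$ & charged non-strange mesons of both signs,\\
$k$ & mesons $u\bar s$ and $d\bar s$,\\
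$n=n_1+n_3$ & baryons $uud$, $udd$ ($n_1$) and $uuu$, $ddd$ ($n_3$),\\
$y=y_0+y_1$ & baryons $uds$ ($y_0$) and $uus$, $dds$ ($y_1$),\\
$x$ & baryons $uss$ and $dss$,\\
$w$ & baryons $sss$.
\end{tabular}
\end{center}
Complete isospin multiplets imply $n_3\le n_1$. We put $\eta=|y_0-y_1|/y$.

For a remnant with the flavor $f_p=(2,1,0)$ of the proton, and with
$f_\Omega=(0,0,3)$, eq.~\eqref{Z} gives
\begin{equation}\label{D}
\Delta=\frac{w\,D}{Z(f_p)},\qquad
D=Z(f_p-f_\Omega)-Z(f_p+f_\Omega)
=2\int\frac{d^3\phi}{(2\pi)^3}\,\sin(f_p\cdot\phi)\sin(f_\Omega\cdot\phi)\,e^\Phi .
\end{equation}
The integrand oscillates, and for a large remnant $D$ is a small difference of
two nearly equal terms. Its sign is nevertheless controlled by a cubic
polynomial.

\begin{theorem}
Define
\begin{equation}\label{H}
H=(k+x+y)^2(k-2x-2y)-6xy,\qquad
H_\eta=H-\eta\Big[54xy+\tfrac14(x+y)^3\Big].
\end{equation}
(a) If only baryon number and strangeness are conserved and $H>0$, then
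$D\ge H/6$.\\
(b) If $u$, $d$ and $s$ are conserved separately, and
\begin{equation}\label{cond}
\eta\le\tfrac14,\qquad m\ge k+n+y+x,\qquad H_\eta>0,
\end{equation}
then $D\ge H_\eta/(6\pi)$.\\
In both cases the remnant yields more $\Omega$ than $\Ob$.
\end{theorem}

We write $\phi=(\theta+\delta,\theta-\delta,\sigma)$ and $c=\cos\delta$. Then
$f_p\cdot\phi=3\theta+\delta$, $f_\Omega\cdot\phi=3\sigma$, and
\begin{align}
\Phi&=m\cos2\delta+\Phi_2(kc,\,y_\delta,\,xc,\,n_\delta,\,w),\nonumber\\
\Phi_2(k,y,x,n,w)&=2n\cos3\theta+2w\cos3\sigma\label{Phi}\\
&\quad+2k\cos(\theta-\sigma)+2y\cos(2\theta+\sigma)+2x\cos(\theta+2\sigma),\nonumber
\end{align}
with
\[
y_\delta=yc^2+(y_0-y_1)(1-c^2),\qquad n_\delta=c\,[\,n_1-n_3(3-4c^2)\,].
\]
Denoting angular averages by square brackets, we define
\[
D_2(k,y,x,n,w)=2\big[\sin3\theta\,\sin3\sigma\;e^{\Phi_2}\big]_{\theta,\sigma}.
\]
In case (a) the angle $\delta$ is absent and $D=D_2(k,y,x,n,w)$. In case (b),
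$\Phi$ is even in $\delta$, and $(\theta+\pi,\delta+\pi)$ is the same point as
$(\theta,\delta)$, so that
\begin{equation}\label{delta}
D=\frac2\pi\int_0^{\pi/2}d\delta\;c\,e^{m\cos2\delta}\,
D_2(kc,y_\delta,xc,n_\delta,w).
\end{equation}
Since $y_\delta$ and $n_\delta$ may be negative, we estimate $D_2$ for general
real arguments. Let
\[
g(k,v)=(k+v)^2(k-2v)=k^3-3kv^2-2v^3,\qquad
J(n)=2\big[\sin^2\!a\;e^{2n\cos a}\big]_a .
\]
Clearly $1\le J(n)\le e^{2|n|}$.

\begin{lemma}
Let $k,x\ge0$ and let $y,n,w$ be real. Put $L=k+x+|y|$ and
$h=g(k,x+|y|)-6x|y|$. Then
\[
D_2\ge\tfrac16\,h\,J(n)J(w)\quad\text{if }h\ge0,\qquad
D_2\ge\tfrac12\,h\,e^{2L}J(n)J(w)\quad\text{if }h<0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: averaging over three images.} Put $a=3\theta$ and $b=3\sigma$.
The shifts $\theta\to\theta+2\pi j/3$, $j=0,1,2$, affect only the last line of
\eqref{Phi}, which becomes
\[
t_j=2\,\mathrm{Re}\big(e^{2\pi ij/3}\zeta\big),\qquad
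\zeta=e^{i(\theta-\sigma)}\big(k+ye^{-ia}+xe^{ib}\big).
\]
The $t_j$ are the roots of $p(t)=t^3-3\rho t-2\tau$, where $\rho=|\zeta|^2$ and
$\tau=\mathrm{Re}\,\zeta^3$. So $F=\frac13\sum_je^{t_j}$ is an entire function
of $(\rho,\tau)$. Expanding,
\begin{align*}
\rho&=k^2+y^2+x^2+2ky\cos a+2kx\cos b+2xy\cos(a+b),\\
\tau&=k^3\cos(a-b)+3k(x^2+y^2)\cos(a+b)+y^3\cos(2a+b)+x^3\cos(a+2b)\\
&\quad+3x(k^2+y^2)\cos a+3y(k^2+x^2)\cos b+6kxy .
\end{align*}
With $S=\sin a\sin b$, the parts odd in $b$ are $-2xyS$ for $\rho$ and $PS$ for
$\tau$, where
\[
P=k^3-3k(x^2+y^2)-2y^3\cos a-2x^3\cos b .
\]
Calling the even parts $\rho_e$ and $\tau_e$, we define the segment
\[
\rho_\lambda=\rho_e-2\lambda xyS,\qquad \tau_\lambda=\tau_e+\lambda PS,\qquad
-1\le\lambda\le1 .
\]
Let $F_\pm$ be the values of $F$ at $\lambda=\pm1$. Symmetrizing in $b$ gives
\begin{equation}\label{sym}
D_2=\big[e^{2n\cos a+2w\cos b}\;S\,(F_+-F_-)\big]_{a,b}.
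\end{equation}
The product $S(F_+-F_-)$ is even in $b$, so it suffices to bound it for $S>0$.

\emph{Step 2: derivatives of $F$.} Both ends of the segment lie in the region
\[
U=\{0\le\rho\le L^2,\ |\tau|\le\rho^{3/2}\}.
\]
In $U$ the roots are real, add up to zero, and obey $|t_j|\le2L$. For distinct
roots we have $\partial_\tau t_j=2/p'(t_j)$ and
$\partial_\rho t_j=3t_j/p'(t_j)$. The Hermite--Genocchi formula for divided
differences \cite{deboor} states that
$\sum_j\varphi(t_j)/p'(t_j)=\frac12\mathbb E\,\varphi''(t)$ for smooth
$\varphi$, where $t=\sum_j\mu_jt_j$ and $\mu$ is uniform on the simplex
$\mu_j\ge0$, $\sum\mu_j=1$. Hence, by continuity in all of $U$,
\[
F_\tau=\tfrac13\,\mathbb E\,e^t,\qquad F_\rho=\tfrac12\,\mathbb E\,(2+t)e^t .
\]
Since $\mathbb E\,t=0$ and $|t|\le2L$,
\begin{equation}\label{der}
\tfrac13\le F_\tau\le\tfrac13e^{2L},\qquad |F_\rho|\le3(1+L)F_\tau .
\end{equation}

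\emph{Step 3: integration along the segment.} Bounding the cosines in $P$ gives
\begin{equation}\label{Ph}
P-6x|y|(1+L)\ge k^3-3k(x+|y|)^2-2(x+|y|)^3-6x|y|=h .
\end{equation}
Wherever the segment lies in $U$, it follows from \eqref{der} and \eqref{Ph} that
\[
\frac{dF}{d\lambda}=S\,(PF_\tau-2xyF_\rho)\ge hSF_\tau .
\]
Suppose that the segment leaves $U$ on some interval. Then $xy\ne0$, since
otherwise $\rho_\lambda$ is constant. For one choice of sign,
$\tau_\lambda\mp\rho_\lambda^{3/2}$ vanishes at both ends of that interval.
Rolle's theorem gives $|P|\le3x|y|L$, and by \eqref{Ph}
\[
h\le-3x|y|(2+L)<0 .
\]
Thus for $h\ge0$ the segment stays in $U$, and $F_+-F_-\ge\frac23hS$.

For $h<0$ we replace any part outside $U$ by the boundary arc
$\tau=\pm\rho_\lambda^{3/2}$. On such an arc $|d\tau/d\lambda|\le3x|y|LS$, so
\[
\frac{dF}{d\lambda}\ge-3x|y|(2+3L)\,SF_\tau\ge3hSF_\tau .
\]
The last bound holds on the straight parts as well, and therefore
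$F_+-F_-\ge2hSe^{2L}$. Inserting the two estimates into \eqref{sym} and using
$[S^2e^{2n\cos a+2w\cos b}]_{a,b}=\frac14J(n)J(w)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Part (a) is the lemma with $h=H$. For part (b), let $h_\delta$ and $L_\delta$ be
the quantities of the lemma for the arguments in \eqref{delta}. We have
\[
|y_\delta|\le y\,\psi(c),\qquad \psi(c)=c^2+\eta(1-c^2).
\]
The function $\psi$ is increasing. With $c_*=\eta/(1-\eta)$ it satisfies
$\psi(c_*)=c_*$, and $\psi(c)\le c$ for $c_*\le c\le1$. From $\eta\le1/4$ we get
$c_*\le1/3$ and $c_*\le4\eta/3$. For $k,v\ge0$ the function $g$ decreases in
$v$, and $g(k,v)+4v^3=(k-v)^2(k+2v)\ge0$. It follows that
\begin{align*}
h_\delta&\ge Hc^3-6\eta xy\,c(1-c^2) &&\text{for } c\ge c_*,\\
h_\delta&\ge-4(x+y)^3c_*^3-6xy\,c\,c_* &&\text{for } c\le c_* .
\end{align*}

For $c\ge1/3$ this gives $h_\delta\ge(H-48\eta xy)c^3\ge0$, so the integrand of
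\eqref{delta} is non-negative. We keep only $\delta\le\pi/4$, where
$e^{m\cos2\delta}J(n_\delta)\ge1$. Since
$\int_0^{\pi/4}c^4\,d\delta=\frac14+\frac{3\pi}{32}>\frac12$, this part of the
integral is at least $J(w)\,(H-48\eta xy)/12$.

For $c\le1/3$ we have
\[
h_\delta\ge-B(c),\qquad B(c)=8\eta xy\,c+4(x+y)^3c_*^3\,\mathbf 1_{c\le c_*}.
\]
In this range $\cos2\delta\le-7/9$ and $L_\delta\le(k+x+y)/3$. Also
$|n_\delta|\le nc\le n/3$, because $n_3\le n_1$. The condition on $m$ then gives
$e^{m\cos2\delta+2L_\delta}J(n_\delta)\le1$. By the lemma, and with
$|d\delta|\le\frac98\,dc$, this part of the integral is at least
\begin{align*}
-\frac{9}{16}J(w)\int_0^{1/3}c\,B(c)\,dc
&=-J(w)\Big[\frac{\eta xy}{18}+\frac98(x+y)^3c_*^5\Big]\\
&\ge-J(w)\,\eta\Big[\frac{xy}{18}+\frac{(x+y)^3}{54}\Big].
\end{align*}
The sum of the two parts is at least $J(w)H_\eta/12\ge H_\eta/12$. Multiplying
by $2/\pi$ gives the result.
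\end{proof}

\section{Results}

We now combine the sources into a proton-proton collision. Sea strings whose
distribution is symmetric under charge conjugation do not contribute to
$\Delta$, whatever their number and however they share the energy. Only the
objects that carry the valence quarks matter.

In the conventional string model these are two quark-diquark strings. If the
leading baryons keep a valence quark, Theorem~1 gives $\Ob/\Omega\ge1$ at every
energy and for all parameters. This proves the behavior observed in
\cite{bleicher,liu}, with any amount of popcorn production included. It also
shows that introducing remnants does not help if they fragment like such
strings. By \eqref{string}, a string favors the $\Omega$ if and only if a leading
$\Omega$, made entirely of sea quarks, is more probable than $E_-$.

For two statistical remnants with the flavor of the proton, Theorem~2 gives
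$\Ob/\Omega<1$ for any distribution of volumes and temperatures within
\eqref{cond}. All $z_h$ are proportional to $V$. So if $\eta\le1/4$,
$m\ge k+n+y+x$ and the cubic part of $H_\eta$ is positive, \eqref{cond} holds
for all $V$ above a threshold $V_0$. Table~1 evaluates \eqref{zh} and \eqref{H}
for the pseudoscalar and vector nonets and the baryon octet and decuplet. The
masses used, in MeV, are $\pi$~138, $\rho$~775, $K$~496, $K^*$~894, $N$~939,
$\Delta$~1232, $\Lambda$~1116, $\Sigma$~1193, $\Sigma^*$~1385, $\Xi$~1318,
$\Xi^*$~1533 and $\Omega$~1672.

\begin{table}[htp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$T$ (MeV) & $m$ & $k$ & $n$ & $y$ & $x$ & $w$ & $\eta$ & $V_0$ (fm$^3$)\\
\hline\hline
160 & 116 & 41.7 & 13.9 & 6.73 & 1.72 & 0.157 & 0.037 & 1.5\\
\hline
170 & 148 & 59.0 & 23.0 & 11.8 & 3.19 & 0.321 & 0.050 & 2.1\\
\hline
\end{tabular}
\end{center}
\caption{The sums $m,\dots,w$ per unit volume, in $10^{-3}\,$fm$^{-3}$, and the
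volume above which the $\Omega$ excess is guaranteed.}
\end{table}

For comparison, a cluster heavy enough to decay into $\Omega KKK$ fills more
than 6~fm$^3$ at an energy density of 0.5~GeV/fm$^3$. The thresholds remain
valid with any strangeness suppression factor $0<\gamma_s\le1$. Indeed,
$(k,y,x)$ then becomes $(\gamma_sk,\gamma_sy,\gamma_s^2x)$, while $\eta$, $m$
and $n$ are unchanged, and the new $H_\eta$ is at least $\gamma_s^3$ times the
old one.

Could the condition $H>0$ be relaxed? It is exact at both ends. For
$V\to\infty$, the integrals \eqref{Z} and \eqref{D} are dominated by the three
equivalent maxima $\phi_u=\phi_d=\phi_s\in\frac{2\pi}3\mathbb Z$. Laplace's
method gives the grand canonical result
\begin{equation}\label{large}
\Delta\to\frac{9w\,(k-2x-2y)}{(k+9n+4y+x)(k+y+4x+9w)-(k-2x-2y)^2},
\end{equation}
with a positive denominator. The factor $k-2x-2y$ in $H$ is therefore optimal.
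At the other end, let $k,n,w\to0$ with $x,y=O(k^{3/2})$. Then $F_\tau\to\frac13$
and $F_\rho\to1$, and \eqref{sym} gives $D_2=k^3/6-xy+o(k^3)$. So the constant
6 is optimal too. The two terms are the competing channels $\Omega KKK$ and
$\Ob\,\Xi\,Y$, with $Y=\Lambda,\Sigma$.

Some lower limit on the volume is necessary. For $V\to0$ at fixed $T$ only
two-particle states count in $Z(f_p\pm f_\Omega)$:
\[
Z(f_p-f_\Omega)=\tfrac12wn_1+O(V^3),\qquad
Z(f_p+f_\Omega)=\tfrac12wn_1+\tfrac12x\big(y_0+\tfrac12y_1\big)+O(V^3).
\]
Hence
\[
\frac{\av{N_{\Ob}}}{\av{N_\Omega}}\to1+\frac{x\,(y_0+y_1/2)}{w\,n_1}>1 ,
\]
which is about 6 at $T=160$~MeV. The same reversal occurs for a cluster with the
flavor of two protons. There the states $\Ob NN$ in one partition function are
matched by $\Omega NN$ in the other, and $\Xi YN$ is left over. The general
statement of \cite{bleicher} that statistical models cannot give
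$\Ob/\Omega>1$ therefore fails for very small clusters. This does not affect
the numerical results of that paper at its fitted volumes.

What remains of these signs at very high energies, where the central region is
free of net baryons? Observing an antiproton leaves the rest of a neutral
system with the flavor of a proton. This suggests the correlation
\[
C=\av{N_{\bar p}\,(N_\Omega-N_{\Ob})},
\]
an integrated balance function of the type studied in \cite{bc}.

\begin{theorem}
(a) Consider a quark-antiquark string with light ends which obeys (R), and in
which the baryon and antibaryon of a block always have a flavor in common, as
in the diquark and popcorn mechanisms. Then $C\le0$ at every mass, with strict
inequality if the chain $\Xi\,\Ob\,\Lambda\,\bar p$ is possible. The bound
$C\le0$ also holds for any system of such strings which fragment independently.

(b) A flavor-neutral canonical cluster has $C>0$ under the conditions of
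Theorem~2.
\end{theorem}

\begin{proof}
(a) We write $C$ as a sum over chains with one marked antiproton. This
antiproton ends a block, which contains neither an $\Omega$ nor an $\Ob$, and it
is followed by a light line. The piece from this line to the antiquark end can
be reflected, so it contributes zero. For the piece before the marked block we
repeat the proof of Theorem~1, with the marked block as the final block. The
reflections leave the marked antiproton in place, and $E_+$ cannot occur. So $C$
is minus the mean number of antiprotons for which $E_-$ occurs.

For several strings with given masses and ends, each cross term contains the
$\Delta$ of one string with light ends. This vanishes by reflection of the whole
string.

(b) From \eqref{Z}, $\av{N_{\bar p}N_\Omega}=z_pw\,Z(f_p-f_\Omega)/Z(0)$ and
$\av{N_{\bar p}N_{\Ob}}=z_pw\,Z(f_p+f_\Omega)/Z(0)$. Hence $C=z_pwD/Z(0)>0$.
\end{proof}

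An antiproton is thus accompanied by an excess of $\Ob$ in these strings, and by
an excess of $\Omega$ in a statistical cluster. For a large cluster
$C/\av{N_{\bar p}}$ tends to \eqref{large}, which is about $0.003$ for the values
in Table~1. The sign of $C$ separates the two mechanisms even where
$\Ob/\Omega=1$.

We finally state what has not been proved. Theorem~2 concerns remnants averaged
over their mass. It does not treat a fixed mass, nor the particular mass
distribution and kinematic cutoff of \cite{source}. NEXUS~3 also allows the
Pomeron ends to transfer flavor to a remnant. We control this only for
$V\to\infty$, where Laplace's method makes $\Delta$ linear in the remnant
flavor, so that a bounded, charge-symmetric transfer leaves \eqref{large}
unchanged. Theorems 1 and 3(a) are exact for models obeying (R). Generators
with gluon kinks, local transverse momentum compensation or a special joining
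step need not obey it exactly. A comparison of $C$ with data will also require
resonance decays and acceptance to be taken into account.

\end{document}
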